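\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{exa}[theor]{\hspace{1cm}{\sc Example}}
\newtheorem{rem}[theor]{\hspace{1cm}{\sc Remark}}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cut}{cut}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\overline m}
\newcommand{\BB}{\mathscr B}
\newcommand{\Sec}{\mathscr S}

\begin{document}

\begin{center}{\Large\sc Convexity of basecondary functions}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\section{Introduction}

Esterov and Voorhaar \cite{EV} attach a piecewise linear function $\BB_F$ to a point configuration $A$ and a set function $F$. When convex, it is the support function of a {\it basecondary polytope}, a common generalization of secondary polytopes and base polytopes. Their main theorem proposes sufficient conditions for the convexity of $\BB_F$, and of its sum with an unspecified large multiple of the support function of the secondary polytope.

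We give necessary and sufficient conditions, for every $A$ and $F$, and find the least such multiple. The answer has a closed form for generic configurations, for all configurations on the line, and when convexity is required for all configurations at once. For an individual special configuration in dimension two or more, we show that deciding convexity is coNP-hard, even if submodularity is granted.

The criterion also corrects the condition of \cite{EV} for the convexity of $\BB_F$ itself, which is not sufficient when the points fail to be in general position.

\subsection{Basecondary functions} We fix the following data:

-- the set $\om=\{1,\ldots,m\}$, where $m\geq n+2$;

-- a {\it configuration} $A\colon\om\to\R^n$, $i\mapsto a_i$, injective if $n\geq1$, whose convex hull $P$ is $n$-dimensional;

-- a function $F\colon 2^{\om}\to\R$.

A set $K\subset\om$ is {\it spanning} if $A(K)$ affinely spans $\R^n$, and $\Vol K$ is $n!$ times the Euclidean volume of $\conv A(K)$. Functions on $\R^n$ are regarded as functions on $\om$ via $A$. We write $X+i$ and $X-i$ for $X\cup\{i\}$ and $X\setminus\{i\}$.

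\begin{defin}
A spanning set $K$ is a {\it cell} of $\lambda\in\R^{\om}$ if, for some affine function $\ell_K$, the function $h_K=\ell_K-\lambda$ is non-negative on $\om$ and vanishes exactly on $K$. The {\it basecondary function} is
$$\BB_F(\lambda)=\sum_{K}\Vol K\cdot\Phi(h_K),\qquad\text{where}\quad \Phi(h)=\int_0^\infty\big(F\{h\leq s\}-F(\om)\big)\,ds,$$
and the {\it secondary function} is $\Sec_A(\lambda)=(n+1)!\sum_K\int_{\conv A(K)}\ell_K$. Both sums run over the cells of $\lambda$.
\end{defin}

The cells form a regular subdivision of $P$, and $\Sec_A$ is the support function of the secondary polytope \cite[Chapter 7]{GKZ}. Our formula for $\BB_F$ restates \cite[Remark 2.16]{EV}, which is the form used in the proofs there. It agrees with \cite[Definition 1.1]{EV} once $F(\varnothing)$ is set equal to $F(\om)$.

For distinct $i,j\notin X$, and for an $(n+2)$-element set $J$, put
\begin{align*}
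\Delta_{ij}F(X)&=F(X+i)+F(X+j)-F(X)-F(X+i+j),\\
\kappa(J)&=\sum_{k\in J}F(J-k)-(n+1)F(J)-F(\om),\\
\kappa^0(J)&=\sum_{k\in J_0}F(J-k)-(|J_0|-1)F(J)-F(\om).
\end{align*}
In the last line $J$ is spanning, and $J_0$ is its minimal affinely dependent subset.

The first part of \cite[Theorem 1.3]{EV} says that $\BB_F+c\Sec_A$ is convex for large $c$, provided that $\Delta_{ij}F(X)\geq0$ for $|X|\geq n$. The second part claims that one can take $c=0$ if, in addition, all $\kappa^0(J)$ are non-negative. Here is a counterexample to the second part. Throughout, $\chi_o(X)$ equals $1$ if $o\in X$ and $0$ otherwise.

\begin{exa}\label{exa:counter}
Let $A$ consist of $(0,0),(1,0),(2,0),(1,1),(1,R)$, with $R>1$, and let $F=-\chi_5$. All $\Delta_{ij}F$ vanish, and $\kappa^0\geq0$ because $F$ is non-increasing. We have $\Phi(h_K)=h_K(5)$, so only the cells not containing $5$ contribute to $\BB_F$.

Take $\lambda_t=(0,t,0,0,-1)$ with $|t|$ small. For $t<0$ the only such cell is $\{1,3,4\}$, with volume $2$ and $h(5)=1$. For $t>0$ they are $\{1,2,4\}$ and $\{2,3,4\}$, each with volume $1$ and $h(5)=1-(R-1)t$. Hence $\BB_F(\lambda_t)=2-2(R-1)\max(t,0)$, which is not convex.
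\end{exa}

\subsection{The criterion}
A {\it relation} is a non-zero $r\in\R^{\om}$ with $\sum r_i=0$ and $\sum r_ia_i=0$. We write $r(\lambda)=\sum r_i\lambda_i$. An {\it opposite pair} of $r$ is a pair $\{i,j\}$ with $r_i=-r_j\neq0$.

\begin{defin}\label{def:wall}
For a spanning $(n+1)$-element set $T$, let $h_T[\lambda]=\ell-\lambda$, where $\ell$ is the affine function equal to $\lambda$ on $T$. For distinct $i,j$, not both in $T$, the equation $h_T[\lambda](i)=h_T[\lambda](j)$ defines a hyperplane $r^\perp\subset\R^{\om}$, where $r$ is a relation. A {\it wall point} is a point lying on exactly one of these hyperplanes. Different triples $(T,i,j)$ may define the same hyperplane.
\end{defin}

Let $\lambda$ be a wall point on $r^\perp$. Two kinds of its cells matter (see Lemma \ref{lem:cells}).

-- A {\it circuital} cell $J$ has $n+2$ elements. Then $J_0=\supp r$, and the number $\mu(J)=\Vol(J-k)/|r_k|$ is the same for all $k\in J_0$. Let $\beta_J$ be the affine function equal to $0$ on $J_0$ and to $1$ on $J\setminus J_0$. For $j\notin J$ put $\delta_J(j)=F\{h_J\leq h_J(j)\}-F\{h_J<h_J(j)\}$.

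-- A {\it tied} cell $T$ has $n+1$ elements and satisfies $h_T(i)=h_T(j)$ for some pair $i,j\notin T$, which is then unique. Put $\mu(T)=\Vol T/|r_i|$ and $X_T=\{h_T<h_T(i)\}$.

\begin{theor}[Proved in Section \ref{ss:main}]\label{th:main}
For any $A$, $F$ and $c\in\R$, the function $\BB_F+c\Sec_A$ is convex if and only if at every wall point
\begin{equation}\label{eq:wall}
\sum_{J\text{ circuital}}\mu(J)\Big(c+\kappa^0(J)+\sum_{j\notin J}\beta_J(j)\,\delta_J(j)\Big)+\sum_{T\text{ tied}}\mu(T)\,\Delta_{ij}F(X_T)\geq0.
\end{equation}
\end{theor}

These are finitely many linear inequalities on $(F,c)$. Thus a suitable $c$ exists if and only if \eqref{eq:wall} holds at the wall points without circuital cells. For this it is enough that $\Delta_{ij}F(X)\geq0$ for spanning $X$. The least suitable $c$, denoted by $c_A(F)$, is the largest of the values at which one of the remaining inequalities becomes an equality.

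\begin{rem}
The term with $\beta_J$ vanishes if $J_0=J$. It comes from the vertical facets of a lifted simplex, which are left out of the volume identity in \cite[Lemma 2.27]{EV}. This explains Example \ref{exa:counter}. The theorem of \cite{EV} is correct as stated if $n\leq 1$ or if the points are in general position.
\end{rem}

\subsection{Closed forms}
Put $c(F)=-\min_{|J|=n+2}\kappa(J)$, and consider the condition
\begin{equation}\label{eq:S}
\Delta_{ij}F(X)\geq0\quad\text{whenever }|X|\geq n+1.\tag{S}
\end{equation}
Neither depends on $A$. A facet $\Gamma$ of $P$ is {\it crowded} if it contains more than $n$ points of $A$. Let $d_\Gamma$ be the Euclidean distance to its hyperplane, and $\Sec_\Gamma$ the secondary function of the $(n-1)$-dimensional configuration of the points in $\Gamma$.

\begin{defin}\label{def:generic}
A configuration is {\it generic} if $n=0$, or if every relation $r$ satisfies the following: $|\supp r|\geq n+2$; if $|\supp r|=n+2$, then $r$ has no opposite pair; if $|\supp r|=n+3$, then any two distinct opposite pairs are complementary in $\supp r$ (which requires $n=1$).
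\end{defin}

Generic configurations contain a non-empty Zariski open set, see Section \ref{ss:closed}.

\begin{theor}[Proved in Section \ref{ss:closed}]\label{th:closed}
1. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ satisfies \eqref{eq:S}, and $c\geq c(F)$;
\item[(b)] $\BB_F+c\Sec_A+\sum_{\Gamma\text{ crowded}}\Phi(d_\Gamma)\Sec_\Gamma$ is convex for every $A$;
\item[(c)] $\BB_F+c\Sec_A$ is convex for every $A$ without crowded facets;
\item[(d)] $\BB_F+c\Sec_A$ is convex for at least one generic $A$.
\end{itemize}

2. If {\rm(a)} holds and $F$ is non-decreasing on sets of size at least $n+1$, then $\BB_F+c\Sec_A$ is convex for every $A$. For $n\geq2$ and $m\geq n+3$, the converse is also true.
\end{theor}

On the line, the only degeneracy that matters is the following. For $a_1<\dots<a_m$, an {\it end parallelogram} is an ordered quadruple $(p,x,y,s)$ of distinct indices with $a_p+a_s=a_x+a_y$ and $s\in\{1,m\}$.

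\begin{theor}[Proved in Section \ref{ss:line}]\label{th:line}
Let $n=1$ and $a_1<\dots<a_m$. The function $\BB_F+c\Sec_A$ is convex if and only if
\begin{itemize}
\item[(i)] $c\geq c(F)$;
\item[(ii)] all $\Delta_{ij}F(X)$ with $|X|\geq2$ are non-negative, except possibly the numbers $\Delta_{ys}F(\{p,x\})$ for end parallelograms $(p,x,y,s)$;
\item[(iii)] for every end parallelogram, and every set $Z\not\ni x$ of indices strictly between $y$ and $s$,
$$|a_x-a_p|\,\Delta_{ys}F(\{p,x\})+|a_s-a_x|\,\Delta_{py}F(\{x,s\}\cup Z)\geq0.$$
\end{itemize}
\end{theor}

\begin{exa}\label{exa:list}
1. For $F=\pm\chi_o$ we have $\kappa\equiv\mp1$. So, if $A$ has no crowded facets, both functions $\pm(\BB_{\chi_o}+\Sec_A)$ are convex. Consequently, for any $F$, the functions $\BB_{F-c\chi_o}$ and $\BB_F+c\Sec_A$ then differ by a linear function.

\vspace{1ex}

2. Let $F$ be the rank function of a polymatroid. Submodularity gives $\sum_{k\in J}\big(F(J)-F(J-k)\big)\leq F(J)$, so $c(F)\leq F(\om)$. Hence $\BB_F+F(\om)\Sec_A$ is convex for every $A$. For a matroid of rank at least $n+2$ and generic $A$, this multiple is optimal: take $J$ independent.

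\vspace{1ex}

3. Let $A(\om)\subset\Z\setminus\{0\}$ and $F(X)=-g_X$, where $g_X=\gcd A(X)$. This function enters the Newton polytope of the Morse discriminant \cite{V23,EV}. It satisfies \eqref{eq:S}, because $u+v\leq\gcd(u,v)+\operatorname{lcm}(u,v)$ for positive integers. So, for every such $A$, the optimal multiple is
$$c_A(-\gcd)=\max_{i<j<k}\big(g_{ij}+g_{ik}+g_{jk}-2g_{ijk}\big)-g_{\om}.$$

4. Let $A=(0,1,2,3)$. Put $F(\{1,2\})=1$, $F(\{2,4\})=-1$, and $F=0$ on all other sets. Conditions (i)--(iii) hold with $c=1$. So $\BB_{F-\chi_1}$ is convex, although $F-\chi_1$ violates \eqref{eq:S}.
\end{exa}

Once \eqref{eq:S} is known, the closed forms find $c_A(F)$ from $\binom m{n+2}$ values of $\kappa$. Unless P${}={}$NP, no such recipe exists for arbitrary $A$ with $n\geq2$.

\begin{theor}[Proved in Section \ref{ss:hard}]\label{th:hard}
Fix $n$. Let the input be a configuration in $\Z^n$ and a function $F$, given by an explicit formula and known to satisfy \eqref{eq:S}. It is NP-hard to compute $c_A(F)$, and coNP-hard to decide whether $\BB_F$ is convex, in each of the following cases.

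1. $n\geq2$, and any $n+1$ points of $A$ are affinely independent.

2. $n\geq4$, and $F$ differs from a multiple of $\chi_o$ only on $(n+1)$-element sets.
\end{theor}

\subsection{A tropical interpretation}
The numbers $\kappa(J)$ and $\Delta_{ij}F(X)$ are the weights of the corner locus of $\Phi$ on the fan of non-negative functions with at least $n+1$ zeros, which is the Bergman fan of a uniform matroid \cite{AK}. The function $\BB_F$ is the push-forward of $\Phi$ from this fan to the space of functions modulo affine ones. Lemma \ref{lem:estimate} below is modelled on the push-forward of tropical cycles \cite{AR,ST}, with the crowded facets accounting for the unbounded fibers. The proofs are elementary and do not rely on this interpretation.

\section{The corner locus of a basecondary function}

\subsection{Preliminaries}
Let $h\colon\om\to\R$ have minimum $0$. Order $\om$ so that $h$ is non-decreasing, and let $Y_j$ be the initial segment ending with $j$. Then
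\begin{equation}\label{eq:Phi}
\Phi(h)=-\sum_{j}h(j)\big(F(Y_j)-F(Y_j-j)\big).
\end{equation}
In particular, $\Phi$ is continuous and positively homogeneous. If $h$ vanishes on $Z\neq\varnothing$, then \eqref{eq:Phi} is the Lov\'asz extension of the function $Y\mapsto F(Z\cup Y)-F(Z)$, $Y\subset\om\setminus Z$, evaluated at $-h$. The convexity of the Lov\'asz extension of a submodular function therefore reads as follows.

\begin{theor}[\cite{lov}]\label{th:lov}
If $Z\neq\varnothing$ and $\Delta_{ij}F(X)\geq0$ for all $X\supset Z$, then $\Phi$ is convex on the cone of non-negative functions vanishing on $Z$.
\end{theor}

The hyperplanes of Definition \ref{def:wall} divide $\R^{\om}$ into {\it chambers}.

\begin{lemma}
The functions $\BB_F$, $\Sec_A$ and $\Sec_\Gamma$ are linear on every closed chamber.
\end{lemma}

\begin{proof}
Inside a chamber the cells are fixed simplices $T$, and the order of the values of each $h_T[\lambda]$ is fixed. So $\BB_F=\sum_T\Vol T\cdot\Phi(h_T[\lambda])$ and $\Sec_A=\sum_T\Vol T\sum_{i\in T}\lambda_i$ are linear there. For $\lambda$ in the closure, we have $h_T[\lambda]\geq0$. Hence each $T$ lies in a cell $K$ with $h_K=h_T[\lambda]$, these simplices triangulate the cells, and the same formulas hold. The same argument applies to the induced subdivision of $\Gamma$.
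\end{proof}

Let $\Psi$ be linear on closed chambers, let $\lambda\in r^\perp$ be a wall point, and choose $v$ with $r(v)=1$. The {\it jump} of $\Psi$ at $\lambda$ is
$$[\Psi]=\big(\Psi(\lambda+tv)+\Psi(\lambda-tv)-2\Psi(\lambda)\big)/t,\qquad 0<t\ll1.$$
It does not depend on $v$, since near $\lambda$ the function $\Psi$ equals $[\Psi]\max(r,0)$ plus a linear function. As usual, $\Psi$ is convex if and only if all its jumps are non-negative: a general segment meets the hyperplanes at wall points only, and convexity on other segments follows by continuity.

\subsection{The cells of a wall point}

\begin{lemma}\label{lem:cells}
Every cell of a wall point $\lambda\in r^\perp$ has at most $n+2$ elements. For a circuital cell $J$, we have $J_0=\supp r$, and $h_J$ is injective outside $J$. For a tied cell $T$, the pair $\{i,j\}$ equals $\supp r\setminus T$ and is an opposite pair of $r$.
\end{lemma}

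\begin{proof}
Choose a spanning $(n+1)$-element subset $T$ of a cell, and let $i,j\notin T$. Outside $T$, the linear form $h_T[\lambda](i)$ involves only $\lambda_i$. The form $h_T[\lambda](i)-h_T[\lambda](j)$ involves, outside $T$, only $\lambda_i$ and $\lambda_j$, with coefficients $-1$ and $1$. So no two of these forms, for different points or unordered pairs, are proportional. At most one of them vanishes at $\lambda$, and that one is proportional to $r$. All the claims follow.
\end{proof}

\begin{rem}\label{rem:realize}
Wall points are dense in each of our hyperplanes. So, in constructing a wall point with prescribed strict inequalities, it is enough to give any point of the hyperplane satisfying them. Taking $\lambda=-h$ for a suitable $h\geq0$, we get the following.

1. Every spanning $(n+2)$-element set $J$ is a cell of some wall point, with any prescribed order of the values of $h_J$ outside $J$.

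2. If $T\subset X$ is a spanning $(n+1)$-element set and $i,j\notin X$, then $T$ is a tied cell of some wall point, with the pair $\{i,j\}$ and $X_T=X$.
\end{rem}

\subsection{The proof of Theorem \ref{th:main}}\label{ss:main}
We show that the left hand side of \eqref{eq:wall} is the jump of $\BB_F+c\Sec_A$. The cells of $\lambda\pm tv$ triangulate those of $\lambda$, so the jump is a sum of contributions of the cells of $\lambda$.

A cell $T$ with $n+1$ elements persists and contributes nothing to $[\Sec_A]$. If it is not tied, it contributes nothing to $[\BB_F]$ either. If it is tied, then \eqref{eq:Phi} shows that, for $h$ close to $h_T$ and vanishing on $T$,
$$\Phi(h)=\Delta_{ij}F(X_T)\max\big(h(j)-h(i),0\big)+(\text{a linear function of }h).$$
The form $h_T[\cdot](j)-h_T[\cdot](i)$ equals $r/r_i$. So $T$ contributes $\mu(T)\Delta_{ij}F(X_T)$.

Now let $J$ be circuital. As $r(v)\neq0$, the points $(a_k,v_k)$, $k\in J$, are the vertices of a simplex in $\R^{n+1}$. Let $\beta_k(j)$, $k\in J$, be the barycentric coordinates of the point $(a_j,v_j)$ with respect to this simplex. For $k\in J_0$ we have
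\begin{equation}\label{eq:beta}
h_{J-k}[v]=-\beta_k/r_k.
\end{equation}
Indeed, both sides are affine in $(a_j,v_j)$ and vanish on $J-k$, and $r$ takes the value $-1$ on both. In particular, the lifted simplex has normalized volume $\Vol(J-k)/|r_k|$, so $\mu(J)$ is well defined.

For $k\in J\setminus J_0$, the set $A(J-k)$ spans a hyperplane of $\R^n$. The corresponding facet of the lifted simplex is vertical, so $\beta_k$ is an affine function on $\R^n$. Therefore
\begin{equation}\label{eq:sumbeta}
\sum_{k\in J}\beta_k=1,\qquad\sum_{k\in J_0}\beta_k=1-\beta_J.
\end{equation}

The spanning $(n+1)$-element subsets of $J$ are the sets $J-k$, $k\in J_0$. By \eqref{eq:beta}, such a set is a cell of $\lambda+tv$ if $r_k<0$, and of $\lambda-tv$ if $r_k>0$, and not of the other point. In both cases its function $h$ equals $h_J+t\beta_k/|r_k|$. Hence $J$ contributes to $[\Sec_A]$ the amount
\begin{equation}\label{eq:secjump}
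-\mu(J)\sum_{k\in J_0}r_k\sum_{i\in J-k}v_i=\mu(J)\,r(v)=\mu(J).
\end{equation}
Its contribution to $[\BB_F]$ is $\mu(J)\sum_{k\in J_0}D_k(J)$, where $D_k(J)$ is the right derivative of $s\mapsto\Phi(h_J+s\beta_k)$ at $0$. For any $k\in J$ and small $s>0$, the function $h_J+s\beta_k$ vanishes on $J-k$, takes its next value at $k$, and orders the other points as $h_J$ does. So \eqref{eq:Phi} gives
$$D_k(J)=F(J-k)-F(J)-\sum_{j\notin J}\beta_k(j)\delta_J(j).$$
Using \eqref{eq:sumbeta} and $\sum_{j\notin J}\delta_J(j)=F(\om)-F(J)$, we obtain
\begin{equation}\label{eq:sumD}
\sum_{k\in J_0}D_k(J)=\kappa^0(J)+\sum_{j\notin J}\beta_J(j)\delta_J(j),\qquad\sum_{k\in J}D_k(J)=\kappa(J).
\end{equation}
The first of these equalities completes the proof.\hfill$\square$

\subsection{The proof of Theorem \ref{th:closed}}\label{ss:closed}
The two sums in \eqref{eq:sumD} differ by the contributions of the vertical facets. An individual contribution has no bound in terms of $F$ alone, but adjacent cells compensate each other.

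\begin{lemma}\label{lem:estimate}
If $F$ satisfies \eqref{eq:S}, then at every wall point
$$[\BB_F]\geq\sum_{J\text{ circuital}}\mu(J)\kappa(J)-\sum_{\Gamma\text{ crowded}}\Phi(d_\Gamma)[\Sec_\Gamma].$$
\end{lemma}

\begin{proof}
Tied cells contribute non-negatively. So, by \eqref{eq:sumD}, it is enough to prove that
\begin{equation}\label{eq:vertical}
\sum_J\sum_{k\in J\setminus J_0}\mu(J)D_k(J)\leq\sum_{\Gamma\text{ crowded}}\Phi(d_\Gamma)[\Sec_\Gamma].
\end{equation}
We group the terms on the left by the set $Z=J-k$, whose convex hull is a facet of $\conv A(J)$. Let $d$ be the signed distance to its hyperplane, positive at $a_k$. For $l\in J_0$ put $\nu(Z)=\Vol_{n-1}(Z-l)/|r_l|$, where $\Vol_{n-1}$ is $(n-1)!$ times the Euclidean volume. Then $\beta_k=d/d(k)$ and $\mu(J)=\nu(Z)d(k)$. Hence
$$\mu(J)D_k(J)=\nu(Z)\,\psi'(0+),\qquad\text{where}\quad\psi(s)=\Phi(h_J+sd).$$
Since $|Z|=n+1$, Theorem \ref{th:lov} shows that $\psi$ is convex as long as $h_J+sd\geq0$.

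Suppose that $Z$ does not lie in a facet of $P$. The cell $J'$ on the other side of $\conv A(Z)$ satisfies $h_{J'}=h_J+s_0d$ for some $s_0>0$. It contains $Z$, so it is circuital, and $J'=Z+k'$ with $k'\notin J_0$. The two terms associated with $Z$ add up to
$$\nu(Z)\big(\psi'(0+)-\psi'(s_0-)\big)\leq0.$$

Suppose that $Z$ lies in a facet $\Gamma$, which is then crowded. Only one term is associated with $Z$, and $d=d_\Gamma\geq0$. So $\psi$ is convex on $[0,\infty)$, and
$$\psi'(0+)\leq\lim_{s\to\infty}\psi(s)/s=\Phi(d_\Gamma).$$
The sets $Z$ lying in $\Gamma$ are precisely the affinely dependent cells of the induced subdivision of $\Gamma$. The computation \eqref{eq:secjump}, applied to them, gives $[\Sec_\Gamma]=\sum_{Z\subset\Gamma}\nu(Z)$. This proves \eqref{eq:vertical}.
\end{proof}

We also need generic configurations to exist. A relation violating Definition \ref{def:generic} lies in one of finitely many $n$-dimensional subspaces $W\subset\{\sum r_i=0\}$, which do not depend on $A$. They are obtained by confining the support to $n+1$, $n+2$ or $n+3$ indices and imposing respectively zero, one or two independent equations $r_i+r_j=0$. Every linear map $W\to\R^n$ has the form $r\mapsto\sum r_ia_i$ for some points $a_i$. So this map is injective on all the subspaces $W$ for $A$ in a non-empty Zariski open set.

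\vspace{1ex}

{\it Proof of Part 1.} Assume (a). By Lemma \ref{lem:estimate} and \eqref{eq:secjump}, the jumps of the function in (b) are at least $\sum_J\mu(J)(c+\kappa(J))\geq0$. So (a) implies (b). Clearly (b) implies (c), and (c) implies (d) because generic configurations have no crowded facets.

Assume (d). It suffices to show that \eqref{eq:wall} has a single term at the wall points of Remark \ref{rem:realize}. Indeed, all sets of size at least $n+1$ are spanning, and $J_0=J$ for all $J$. So these inequalities then read $c+\kappa(J)\geq0$ and $\Delta_{ij}F(X)\geq0$, which is (a).

For $n=0$ there is only one cell, so let $n\geq1$. In case 1 of the remark, $\supp r=J$. There is no other circuital cell, and no tied cell because $r$ has no opposite pair. In case 2, $r$ has the opposite pair $\{i,j\}$, so $\supp r=T+i+j$, and there is no circuital cell. Another tied cell would be the complement in $\supp r$ of another opposite pair. This forces $n=1$ and the cell $\{i,j\}$. But the line through the lifted points $(a_i,\lambda_i)$ and $(a_j,\lambda_j)$ passes strictly below the lifted points of $T$, so $\{i,j\}$ is not a cell.\hfill$\square$

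\vspace{1ex}

{\it Proof of Part 2.} If $F$ is non-decreasing on sets of size at least $n+1$, then $\Phi(d_\Gamma)\leq0$ for every crowded $\Gamma$. As $\Sec_\Gamma$ is convex, the first claim follows from (b).

Conversely, let $n\geq2$ and $m\geq n+3$, and let $\BB_F+c\Sec_A$ be convex for all $A$. Then (a) holds by Part 1. Fix $j\in\om$ and an $(n+1)$-element set $C\not\ni j$. Map $C$ to the vertices and the barycenter of an $(n-1)$-simplex in the hyperplane $x_n=0$. Put $a_j=(0,\dots,0,R)$ with $R>1$, and map the other indices to distinct points of the hyperplane $x_n=1$.

Let $k$ be one of these other indices. Take a wall point with the cell $J=C+k$ such that $h_J$ is maximal at $j$. The relation has non-zero entries $1,\dots,1,-n$, so there are no tied cells. As $\conv A(C)$ is a facet of $P$, there are no other circuital cells. Since $\beta_J=x_n$, inequality \eqref{eq:wall} becomes
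$$c+\kappa^0(J)+F(\om)-F(J)+(R-1)\big(F(\om)-F(\om-j)\big)\geq0.$$
Letting $R\to\infty$, we get $F(\om)\geq F(\om-j)$. By \eqref{eq:S}, it follows that $F(X+j)-F(X)\geq F(\om)-F(\om-j)\geq0$ whenever $j\notin X$ and $|X|\geq n+1$.\hfill$\square$

\section{Special configurations}
For a non-generic configuration, several cells may contribute to the same inequality \eqref{eq:wall}. We first list all such coincidences on the line. Then we use coincidences in higher dimensions to encode NP-complete problems.

\subsection{The proof of Theorem \ref{th:line}}\label{ss:line}
The relation of a tied cell $T=\{k,l\}$ with the pair $\{i,j\}$ is proportional to
$$(a_k-a_l)(e_i-e_j)-(a_i-a_j)(e_k-e_l),$$
and has four non-zero entries. So tied and circuital cells never occur together, and the wall points with a circuital cell give exactly (i).

A second tied cell must be an opposite pair of this relation. As in Section \ref{ss:closed}, it cannot be $\{i,j\}$. So $T$ is the only tied cell unless $|a_i-a_j|=|a_k-a_l|$. In the latter case we can write $T=\{p,x\}$ and $\{i,j\}=\{y,s\}$, where $a_p+a_s=a_x+a_y$ and $a_p,a_s$ are the two outer points. Reflecting the line, adding an affine function and scaling, we may assume that
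$$a_p<a_s,\qquad\lambda_p=\lambda_x=0,\qquad\lambda_y=\lambda_s=-1.$$
The four lifted points form a parallelogram with upper sides $px$ and $xs$. Thus the only candidate for a second tied cell is $\{x,s\}$.

Now take any $X$ with $|X|\geq2$, and $i,j\notin X$. If $X$ contains a pair $\{k,l\}$ with $|a_k-a_l|\neq|a_i-a_j|$, then Remark \ref{rem:realize} gives a wall point at which \eqref{eq:wall} reads $\Delta_{ij}F(X)\geq0$. This is always the case for $|X|\geq3$. Otherwise $X=\{p,x\}$ as above, and $X_T=X$ means that $\lambda<-1$ outside $\{p,x,y,s\}$.

If $s<m$, choose $\lambda_m$ slightly less than $-1$. The lifted point $m$ then lies above the line $xs$, so $\{x,s\}$ is not a cell. Again \eqref{eq:wall} reads $\Delta_{ij}F(X)\geq0$. Hence all the inequalities (ii) are necessary.

If $s=m$, the line $xs$ has height at least $-1$ over all of $A$, so $\{x,s\}$ is always a cell. It is tied, with the pair $\{p,y\}$. We have $X_{\{x,s\}}=\{x,s\}\cup Z$, where $Z$ consists of the other points lifted above the line $py$. That line has height less than $-1$ exactly to the right of $a_y$. So the sets $Z$ that occur are precisely those in (iii), and \eqref{eq:wall} is the inequality (iii).

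Finally, consider any wall point with a tied cell. If its inequality contains one of the terms excepted in (ii), we have just seen that it is of the form (iii). Otherwise it follows from (ii).\hfill$\square$

\subsection{The proof of Theorem \ref{th:hard}}\label{ss:hard}
The configurations below have no crowded facets. By Example \ref{exa:list}.1, it is therefore enough to show that deciding whether $c\geq c_A(F)$ is coNP-hard.

\vspace{1ex}

{\it Proof of Part 1.} Deciding whether a graph has a cut of at least a given size is NP-complete \cite[Problem ND16]{GJ}. We place the cut function in a second difference of $F$. A similar device shows that testing submodularity is hard \cite{GS}.

Take a graph with vertex set $U$ and $b\geq1$ edges, and let $\cut(W)$ be the number of edges between $W$ and $U\setminus W$. The ground set is $J\sqcup\{z\}\sqcup U$, where $J=\tau+i+j$ and
$$A(\tau)=\{0,e_1,\dots,e_{n-1}\},\qquad a_j=e_n,\qquad a_i=e_n+2(e_1+\dots+e_{n-1}).$$
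The relation $r$ of $J$ has entries $2(n-1),-2,\dots,-2$ on $\tau$, and $r_i=-r_j=1$. Choose the other lattice points one by one, outside the hyperplanes spanned by the previous ones, so that $x_n(z)=-1$ and $x_n\leq-2$ on $U$. This takes polynomial time. Put
$$F_1(Y)=-b|Y|^2+\chi_i(Y)\chi_j(Y)\cut(Y\cap U).$$
The second differences of the first summand equal $2b$, and those of the second are at least $-2b$, so $F_1$ is submodular. Let $Q$ be the maximum of $|\kappa|$ for $F_1$. Obtain $F$ from $F_1$ by subtracting $M=2Q+2b$ on the $(n+1)$-element subsets of $J$. Then $F$ satisfies \eqref{eq:S}, and for every $J'\neq J$ we have
\begin{equation}\label{eq:gap}
-\kappa(J')\leq M+Q\leq-\kappa(J)-2b.
\end{equation}

Consider a wall point with the cell $J$. The opposite pairs of $r$ are $\{i,j\}$ and, if $n=2$, also $\tau$. The latter gives no tied cell, because the edge $[a_i,a_j]$ of $P$ belongs to $J$ only. The former gives exactly one, namely the cell $T=\tau+p$ on the other side of $\tau$. It is tied because $\ell_T-\ell_J$ is a multiple of $x_n$. So \eqref{eq:wall} reads
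$$c+\kappa(J)+|x_n(p)|\big(2b-\cut(X_T\cap U)\big)\geq0.$$
For $p\in U$, the last term is at least $2b$. For $p=z$, the set $X_T\cap U$ can be any $W\subset U$: take $\lambda=x_n-h$, where $h=0$ on $\tau+z$, $h(i)=h(j)=1$, $0<h<1$ on $W$, and $h>1$ on $U\setminus W$. Together these inequalities are equivalent to
$$c\geq-\kappa(J)-2b+\max_W\cut(W).$$
By \eqref{eq:gap} and \eqref{eq:S}, this implies \eqref{eq:wall} at all other wall points. So the right hand side is $c_A(F)$.\hfill$\square$

\vspace{1ex}

{\it Proof of Part 2.} Given $q$ square tiles with coloured sides and a number $N$ in unary, it is NP-complete to decide whether copies of the tiles can fill an $N\times N$ board with matching adjacent sides \cite[Problem GP13]{GJ}.

Triangulate the hexagon $|x|,|y|,|x+y|\leq N$ by the lines on which $x$, $y$ or $x+y$ is an integer. Identify the squares of the board with the vertices satisfying $0\leq x,-y<N$. Let $\Sigma$ be the complete simplicial fan in $\R^3$ with generators $(x,y,1)$, one for each vertex, and $w_\infty=(0,0,-1)$. Its maximal cones correspond to the triangles, and to the boundary edges joined with $w_\infty$.

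The function $g$ that is linear on these cones, with $g(x,y,1)=x^2+xy+y^2$ at the generators and $g(w_\infty)$ large, is strictly convex across every two-dimensional cone of $\Sigma$. Every generator has at least four neighbours, so any four generators contain the generators of at most two maximal cones.

The configuration in $\R^{n-3}\times\R^3$ consists of:

-- the set $C$ of the $n-1$ points $0,e_1,\dots,e_{n-3},-(e_1+\dots+e_{n-3})$ of the first factor;

-- the points $(te_1,w)$, for all tiles $t\in\{1,\dots,q\}$ and all generators $w$;

-- the vertices of a lattice simplex containing all the above points in its interior.

Call a triple of points $(te_1,w)$ {\it good} if the three vectors $w$ generate a maximal cone of $\Sigma$, and the tiles $t$ match whenever two of the $w$ are adjacent squares of the board. Put $F=-1$ on the sets $(C-k)\cup\sigma$, where $k\in C$ and $\sigma$ is good, and $F=0$ on all other sets. Then \eqref{eq:S} holds and all $\delta_J$ vanish. Put $c=n-1-1/\Vol\om$, so that $c\geq2$.

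Any four points contain at most two good triples, so $\kappa^0(J)\geq-2$ if $J\not\supset C$. Thus \eqref{eq:wall} can fail only for the relation supported on $C$. Its non-zero entries are $-(n-2),1,\dots,1$, so there are no tied cells. A circuital cell $J$ has $\mu(J)=\Vol J/(n-2)$, and $\kappa^0(J)$ equals $-(n-1)$ if $J\setminus C$ is good and $0$ otherwise. So \eqref{eq:wall} becomes
$$(n-1)\sum_{J\setminus C\text{ not good}}\Vol J\ \geq\ \sum_J\frac{\Vol J}{\Vol\om}.$$
The volumes are positive integers, and the right hand side is at most $1$. Hence the inequality fails exactly when circuital cells exist and $J\setminus C$ is good for all of them. We show that such a wall point exists if and only if the board can be tiled.

Given such a wall point, subtract an affine function so that $\lambda=0$ on $C$. The cells $J\supset C$ cover a neighbourhood of $0$, so their triples account for all maximal cones of $\Sigma$. Each $\ell_J$ vanishes on $C$, and so depends only on the second factor. Therefore, if $(te_1,w)$ belongs to $J$, then $t$ is the unique maximizer of $\lambda(te_1,w)$ for this $w$. Thus $t=t(w)$ does not depend on $J$, and $w\mapsto t(w)$ is a tiling.

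Conversely, extend a tiling $t(w)$ arbitrarily to all generators. Let $\lambda=0$ on $C$, let $\lambda(t(w)e_1,w)=-g(w)$, and let $\lambda$ be very negative at all other points. By the strict convexity of $g$, each maximal cone of $\Sigma$ gives a cell $C\cup\sigma$ with $\sigma$ good. These cells cover a neighbourhood of $0$, so no other cell contains $C$. Remark \ref{rem:realize} gives a wall point with the same cells containing $C$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AR} L. Allermann, J. Rau, {\it First steps in tropical intersection theory,} Math. Z., 264 (2010), 633--670.

\bibitem{AK} F. Ardila, C. Klivans, {\it The Bergman complex of a matroid and phylogenetic trees,} J. Combin. Theory Ser. B, 96 (2006), 38--49.

\bibitem{EV} A. Esterov, A. Voorhaar, {\it Basecondary polytopes,} arXiv:2411.02234.

\bibitem{GS} G. Gallo, B. Simeone, {\it On the supermodular knapsack problem,} Math. Programming, 45 (1989), 295--309.

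\bibitem{GJ} M. R. Garey, D. S. Johnson, {\it Computers and intractability: a guide to the theory of NP-completeness,} W. H. Freeman, 1979.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, {\it Discriminants, resultants, and multidimensional determinants,} Birkh\"auser, Boston, 1994.

\bibitem{lov} L. Lov\'asz, {\it Submodular functions and convexity,} in Mathematical programming: the state of the art (Bonn, 1982), Springer, 1983, 235--257.

\bibitem{ST} B. Sturmfels, J. Tevelev, {\it Elimination theory for tropical varieties,} Math. Res. Lett., 15 (2008), 543--562.

\bibitem{V23} A. Voorhaar, {\it The Newton polytope of the Morse discriminant of a univariate polynomial,} Adv. Math., 432 (2023), 109275.

\end{thebibliography}
\end{document}
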